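# The minimax radius of testing in inverse sequence models with a noisy operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to absolute constants, the minimax separation radius for goodness-of-fit testing in the inverse Gaussian sequence model with a noisy operator. The result holds for every null hypothesis, all noise levels, all error probabilities up to 1/4, arbitrary interval constraints on the singular values, and every quadratically convex orthosymmetric alternative. The radius can be polynomially or even exponentially smaller than the one stated to be minimax by Schluttenhofer and Johannes, whose lower bound is therefore false in general. We also answer their open question on an unknown degree of ill-posedness: for every nonzero null, adaptation to it costs only a constant. For signal detection we find the exact order of the cost.

## 1. The problem and previous results

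We observe
$$Y_j=\lambda_j\theta_j+\varepsilon_j\xi_j,\qquad X_j=\lambda_j+\sigma_j\eta_j,\qquad j\ge1,$$
where the $\xi_j,\eta_j$ are independent standard normal variables and $\varepsilon_j,\sigma_j>0$ are known. The unknown operator lies in
$$\Lambda=\prod_j[\ell_j,\ell_j+w_j],\qquad \ell_j>0,\quad 0\le w_j<\infty .$$
Given $\theta^\circ\in\ell^2$ and $\Theta\subset\ell^2$, put $h=\theta-\theta^\circ$ and test
$$H_0:\ h=0,\ \lambda\in\Lambda\qquad\text{against}\qquad H_1(\rho):\ h\in\Theta,\ \|h\|\ge\rho,\ \lambda\in\Lambda .$$
The minimax radius $\rho^*(\alpha,\beta)$ is the infimum of those $\rho$ for which some test has maximal type I and type II errors at most $\alpha$ and $\beta$. We write $\|\cdot\|=\|\cdot\|_2$, $[n]=\{1,\dots,n\}$ and $h_{\le n}=(h_1,\dots,h_n,0,\dots)$.

For a known operator ($w=0$), rates over ellipsoids are due to Ingster and Ermakov (see [IS]), Baraud [B], Laurent, Loubes and Marteau [LLM], and Ingster, Sapatinas and Suslina [ISS]. In the direct model, Li and Neykov [LN] treat quadratically convex sets, and Kim [Ki] finds the dependence on $(\alpha,\beta)$ for $\mathbb R^d$ and Sobolev ellipsoids.

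For a noisy operator, Marteau and Sapatinas [MS1] and Kroll [Kr] study the worst case over $\theta^\circ$ in an ellipsoid. The paper [MS2] concerns a different model, with a finite dictionary of operators.

For a given $\theta^\circ$, the best result we know is that of Schluttenhofer and Johannes [SJ]. For nonincreasing positive sequences $a$ and $v$, they take
$$\Theta_a=\Big\{h:\sum_{j>k}h_j^2\le a_k^2\ \text{ for all }k\ge1\Big\},\qquad \Lambda=\prod_j[v_j/\kappa,\ \kappa v_j]. \tag{1}$$
For fixed $\alpha,\beta,\kappa$, their Theorem 2.4 gives
$$\rho^{*2}\lesssim \min_k\max\Big\{a_k^2,\ \Big(\sum_{j\le k}\frac{\varepsilon_j^4}{v_j^4}\Big)^{1/2},\ \Big(\sum_{j\le k}\frac{\theta_j^{\circ4}\sigma_j^4}{v_j^4}\Big)^{1/2}\Big\}. \tag{2}$$

Their Theorem 2.1 states a matching lower bound, under a condition balancing bias and variance. Its proof fixes $\lambda=v$ and asserts that $Y-\theta^\circ X$ is sufficient. That assertion fails: $\operatorname{Cov}(Y_j-\theta_j^\circ X_j,X_j)=-\theta_j^\circ\sigma_j^2$, so the conditional law of $X$ given $Y-\theta^\circ X$ depends on $h$. We show that (2) can in fact be improved.

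## 2. Results

### 2.1 The minimax radius

Call a nonempty set $\Theta\subset\ell^2$ *quadratically convex and orthosymmetric* (QCO) if:

- the set $\{(h_j^2)_j:h\in\Theta\}$ is convex;
- $h\in\Theta$ and $|g_j|\le|h_j|$ for all $j$ imply $g\in\Theta$.

Examples are $\Theta_a$, ellipsoids, hyperrectangles and weighted $\ell^q$-balls with $q\ge2$. For $L\ge1$ define
$$D_L=\{y'+y'':\ y',y''\ge0,\ \|y'\|_2\le\sqrt L,\ \|y''\|_1\le L\},$$
$$F_j(x)=\ell_j^{-2}\big[\varepsilon_j^2x+\theta_j^{\circ2}\min(\sigma_j^2x,\ w_j^2)\big],\qquad x\ge0,$$
$$R_L=\sup\big\{\|h\|:\ h\in\Theta,\ \text{and for some }y\in D_L,\ h_j^2\le F_j(y_j)\text{ for all }j\big\}.$$
We call the vectors $h$ in this supremum *feasible*. Each $F_j$ is concave with $F_j(0)=0$, and $D_{CL}\subset CD_L$ for $C\ge1$. Hence
$$R_L\le R_{CL}\le\sqrt C\,R_L\qquad(C\ge1). \tag{3}$$

**Theorem 1.** Let $\Theta$ be QCO, let $\alpha,\beta\in(0,1/4]$, and put $L=\log(1/\min(\alpha,\beta))$. For all $\theta^\circ,\varepsilon,\sigma,\ell,w$,
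$$\tfrac16R_L\le\rho^*(\alpha,\beta)\le8R_L .$$
Moreover, if $\gamma\in(0,1]$ and $\rho<\gamma R_1/3$, the two maximal errors of any test sum to at least $1-\gamma$.

In particular, $R_1$ is a minimax radius in the sense of [SJ]. No balance, monotonicity or compactness assumption is needed. The optimal test uses $X_j$ only for $j$ in a suitable set $S$. Elsewhere it replaces $X_j$ by the midpoint of the interval for $\lambda_j$ and tolerates the resulting bias.

For $\Theta_a$ the radius has a formula comparable with (2).

**Corollary 2.** Let $\Theta=\Theta_a$ with $a_k\downarrow0$. With constants depending only on $\alpha,\beta$, we have $\rho^*\asymp\max(r_\varepsilon,r_\sigma)$, where
$$r_\varepsilon^2=\inf_k\max(a_k^2,E_k),\qquad E_k=\Big(\sum_{j\le k}\frac{\varepsilon_j^4}{\ell_j^4}\Big)^{1/2},$$
$$r_\sigma^2=\inf_k\max(a_k^2,G_k),\qquad G_k=\min_{S\subset[k]}\Big\{\Big(\sum_{j\in S}\frac{\theta_j^{\circ4}\sigma_j^4}{\ell_j^4}\Big)^{1/2}+\sum_{j\in[k]\setminus S}\frac{\theta_j^{\circ2}w_j^2}{\ell_j^2}\Big\}.$$

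The bound (2) corresponds to the choice $S=[k]$. If $\sigma_j\lesssim w_j$ for all $j$, this choice is optimal up to a constant, since $\|\cdot\|_2\le\|\cdot\|_1$. In standard ill-posed problems it can be far from optimal.

**Corollary 3.** In the setting (1), let $\kappa>1$, $a_k=k^{-s}$ with $s>0$, and $\sigma_j=\sigma\to0$. Put $\bar s=\max(s,t-\frac12)$. Then $r_\sigma$ has the order in the last column.

| $v_j$ | $\theta^\circ_j$ | $\sigma$-rate given by (2) | true rate $r_\sigma$ |
|---|---|---|---|
| $j^{-p}$ | $j^{-t}$, $\frac12<t<p+\frac14$ | $\sigma^{4s/(4s+4(p-t)+1)}$ | $\sigma^{4\bar s/(4\bar s+4(p-t)+1)}$ |
| $e^{-j^{2p}}$ | $j^{-t}$, $t>\frac12$ | $(\log\frac1\sigma)^{-s/(2p)}$ | $(\log\frac1\sigma)^{-\bar s/(2p)}$ |
| $e^{-pj}$ | $e^{-tj}$, $0<t<p$ | $(\log\frac1\sigma)^{-s}$ | $\sigma^{t/p}$ |

For example, take $s=1$, $p=t=2$ and $\varepsilon_j=\varepsilon=\sigma^3$ in the first row. Then $r_\varepsilon\asymp\varepsilon^{4s/(4s+4p+1)}=\sigma^{12/13}$, so $\rho^*\asymp\sigma^{6/7}$. Theorem 2.1 and Illustration 2.7 of [SJ] give $\sigma^{4/5}$, and their balance condition holds uniformly here. That theorem is therefore false as stated.

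### 2.2 Unknown degree of ill-posedness

Now let $\varepsilon_j=\varepsilon$ and $\sigma_j=\sigma$. Fix $\alpha,\beta\in(0,1/4]$, $\kappa>1$ and $0<p_*<p^*$. Put
$$\Lambda_{p,\kappa}=\prod_j[j^{-p}/\kappa,\ \kappa j^{-p}],$$
and let $\rho_p^*$ be the minimax radius over this class when $p$ is known.

A test *attains* the family $(\rho_p)$ if, for every $p\in[p_*,p^*]$, it has errors at most $\alpha,\beta$ for $H_0$ against $H_1(\rho_p)$ with $\Lambda=\Lambda_{p,\kappa}$. The positive constants $c,C$ below do not depend on $\varepsilon$, $\sigma$ or the unknown indices.

The final remark of Section 3 of [SJ] leaves open the optimal rate for unknown $p$ when the $\sigma$-term dominates. The next theorem answers this question.

**Theorem 4.** Let $\theta^\circ\ne0$ and $\Theta=\Theta_a$, where $0<a_k=O(k^{-s})$ for some $s>0$. For all $\varepsilon>0$ and all sufficiently small $\sigma$, a single test attains $(C\rho_p^*)$.

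For signal detection there is a cost, and it depends on $\sigma$.

**Theorem 5.** Let $\theta^\circ=0$, $\Theta=\Theta_a$ with $a_k=k^{-s}$, and $p^*>1/2$. Put
$$\Gamma=\log\Big(e+\frac{\log(1/\varepsilon)}{\log(1/\sigma)}\Big),\qquad \psi_p=(\varepsilon^4\Gamma)^{s/(4s+4p+1)}.$$
For all sufficiently small $\varepsilon$ and $\sigma$, some test attains $(C\psi_p)$ and no test attains $(c\psi_p)$.

The factor $\Gamma$ is bounded whenever $\sigma$ is at most a fixed positive power of $\varepsilon$. This corrects Theorem 3.19 of [SJ], which asserts a $\log\log(1/\varepsilon)$ cost regardless of $\sigma$.

Finally, suppose that $a_k=k^{-s}$ and that $s\in[s_*,s^*]$ is also unknown, where $0<s_*<s^*$. "Attains" now refers to all pairs $(s,p)$, and $R_L(s,p)$ denotes the corresponding value of $R_L$.

**Theorem 6.** Let $\theta^\circ\neq0$ and $H=\log\log(1/\max(\varepsilon,\sigma))$. For all sufficiently small $\varepsilon$ and $\sigma$, some test attains $(CR_H(s,p))$. If $\theta_j^\circ=j^{-t}$ with $\frac12<t<\min(s^*+\frac12,\,p^*+\frac14)$, no test attains $(cR_H(s,p))$.

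For this null and $p>t-\frac14$, the $\sigma$-term attained is at most of order $(\sigma^4H)^{s/(4s+4(p-t)+1)}$; see (9). The rate obtained for the fully adaptive test of [SJ] is polynomially slower: it is $\sigma^{s/(s+p)}$ up to an iterated logarithm.

## 3. Proof of Theorem 1: lower bound

We perturb the signal and the operator together. The priors are a variant of Ingster's random signs [IS]. Following [Ki], we control them through the Jeffreys divergence $\mathcal J(P,Q)=\mathrm{KL}(P\|Q)+\mathrm{KL}(Q\|P)$.

After changing the signs of some $Y_j$, we may assume $\theta^\circ\ge0$. Let $h^*$ be feasible and finitely supported, with associated $y=y'+y''\in D_L$. The supremum of the norms of such vectors is $R_L$. Since $\sqrt{a+b}\le\sqrt a+\sqrt b$, we can write
$$\ell_j|h_j^*|=f_j+\theta_j^\circ g_j,\qquad 0\le f_j\le\varepsilon_j\sqrt{y_j},\qquad 0\le g_j\le\min(\sigma_j\sqrt{y_j},w_j),$$
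with $f_j=g_j=0$ when $h_j^*=0$.

**The parameters.** Fix $c\in(0,1/2]$. Let $P$ be the null law with operator $\lambda_j^0=\ell_j+cg_j$. For signs $\tau_j=\pm1$, define $(\theta^\tau,\lambda^\tau)$ by
$$\lambda_j^\tau=\lambda_j^0-c\tau_jg_j,\qquad \lambda_j^\tau\theta_j^\tau=\lambda_j^0\theta_j^\circ+c\tau_jf_j .$$
Both $\lambda^0$ and $\lambda^\tau$ lie in $\Lambda$. The difference $h^\tau=\theta^\tau-\theta^\circ$ satisfies
$$\lambda_j^\tau h_j^\tau=c\tau_j\ell_j|h_j^*| .$$
Thus $|h_j^\tau|\le c|h_j^*|$, with equality when $\tau_j=1$. In particular, $h^\tau\in\Theta$.

**The prior.** List the support of $h^*$ as $j_1,\dots,j_{2m+1}$ in nonincreasing order of $|h_j^*|$, adding a zero coordinate if necessary. Set $\tau_{j_1}=1$. For $1\le i\le m$, let $\tau_{j_{2i}}=-\tau_{j_{2i+1}}$ be a uniform sign, independently over $i$. Each pair contains one plus sign, so every realisation satisfies
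$$\|h^\tau\|^2\ge c^2\sum_{i=0}^m(h^*_{j_{2i+1}})^2\ge c^2\|h^*\|^2/2. \tag{4}$$
Let $Q$ be the resulting mixture law.

**The divergence.** Standardise the observations under $P$. The mean of the $j$th pair $(Y_j,X_j)$ is then shifted by $c\tau_j(f_j/\varepsilon_j,-g_j/\sigma_j)$, a vector of squared norm at most $2c^2y_j$. Both $P$ and $Q$ are products over the blocks $\{j_1\}$ and $\{j_{2i},j_{2i+1}\}$, so $\mathcal J$ is additive over these blocks.

The block $\{j_1\}$ is a Gaussian shift. It contributes at most $2c^2(\sqrt L+y''_{j_1})$.

After a rotation, any other block $\{j,k\}$ compares $N(0,1)$ with $\frac12N(z,1)+\frac12N(-z,1)$, where $z^2\le2c^2(y_j+y_k)$. The likelihood ratio is $e^{-z^2/2}\cosh(zx)$. With $\xi\sim N(0,1)$, the contribution of this block is
$$\mathbb E\big[\log\cosh(z\xi+z^2)-\log\cosh(z\xi)\big]\le\min(z^2,z^4/2).$$
Here we used that the first two derivatives of $\log\cosh$ are bounded by 1, and that $\mathbb E\tanh(z\xi)=0$. The function $x\mapsto\min(x,x^2/2)$ is increasing and 2-Lipschitz on $[0,\infty)$. The contribution is therefore at most
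$$4c^4(y_j'^2+y_k'^2)+4c^2(y_j''+y_k'').$$
Summing over the blocks gives
$$\mathcal J(P,Q)\le2c^2\sqrt L+4c^4L+4c^2L\le7c^2L. \tag{5}$$

**Conclusion.** If a test has errors at most $\alpha,\beta\le1/4$ under $P$ and $Q$, data processing gives
$$\mathcal J(P,Q)\ge(1-\alpha-\beta)\log\frac{(1-\alpha)(1-\beta)}{\alpha\beta}>\frac L2 .$$
For $c^2=1/14$ this contradicts (5). By (4), $\rho^*\ge R_L/\sqrt{28}\ge R_L/6$.

For the last assertion of the theorem, take $L=1$ and $c=\gamma/2$. Pinsker's inequality gives $\mathrm{TV}(P,Q)^2\le\mathcal J(P,Q)/4\le\gamma^2$, while (4) gives separation at least $\gamma\|h^*\|/3$. ∎

## 4. Proof of Theorem 1: upper bound

For a finite vector $b\ge0$, put
$$N_L(b)=\sqrt L\|b\|_2+L\|b\|_\infty=\max_{y\in D_L}\langle b,y\rangle.$$
Given weights $\omega_j\ge0$ and an index set $S$, write
$$q_j=\omega_j/\ell_j^2,\qquad \nu_j^2=\varepsilon_j^2+\mathbf 1_{j\in S}\,\theta_j^{\circ2}\sigma_j^2,$$
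$$W_n(\omega,S)=N_L\big((q_j\nu_j^2)_{j\le n}\big)+\sum_{j\in[n]\setminus S}q_j\theta_j^{\circ2}w_j^2,\qquad K_n(\omega)=\max_{y\in D_L}\sum_{j\le n}\omega_jF_j(y_j).$$

**Lemma 7.** $K_n(\omega)\le\min_SW_n(\omega,S)\le2K_n(\omega)$.

*Proof.* Write $\min(a,b)=\min_{u\in[0,1]}\{ua+(1-u)b\}$ in each $F_j$. The resulting function is affine in each of $(y_j)_{j\le n}$ and $u\in[0,1]^n$, and both range over compact convex sets. The minimax theorem gives
$$K_n(\omega)=\min_{u\in[0,1]^n}\Big\{N_L\big((q_j(\varepsilon_j^2+u_j\theta_j^{\circ2}\sigma_j^2))_{j\le n}\big)+\sum_{j\le n}(1-u_j)q_j\theta_j^{\circ2}w_j^2\Big\}.$$
Taking $u=\mathbf 1_S$ proves the first inequality. For the second, take a minimiser $u$ and let $S=\{j:u_j\ge1/2\}$. Then $\mathbf 1_S\le2u$ and $1-\mathbf 1_S\le2(1-u)$. ∎

As in the classical theory [IS], we choose the weights by convex duality.

**Lemma 8.** Let $R_L<R<\infty$. There exist $\omega\in[0,\infty)^{\mathbb N}$ and $S\subset\mathbb N$ such that, for every $n$:

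1. $W_n(\omega,S)\le2$;
2. $\sum_{j\le n}\omega_jh_j^2\ge\|h_{\le n}\|^2/R^2$ whenever $h\in\Theta$ and $\|h_{\le n}\|\ge R$.

*Proof.* First fix $n$. Let $\mathcal A\subset\mathbb R^n$ be the closure of
$$\{(h_j^2)_{j\le n}:\ h\in\Theta,\ \|h_{\le n}\|=R\}.$$
This set is compact and convex. If it is empty, take $\omega=0$. Otherwise consider
$$\mathcal U=\{x\in\mathbb R^n:\ \text{for some }y\in D_L,\ x_j\le F_j(y_j)\text{ for all }j\le n\}.$$
It is closed, being the sum of a compact set and the negative orthant. It is convex because the $F_j$ are concave.

The two sets are disjoint. Indeed, let $x\in\mathcal A\cap\mathcal U$ and $0<r<1$. Then $r^2x$ is dominated coordinatewise by $(h_j^2)_{j\le n}$ for some $h\in\Theta$. So $(r\sqrt{x_j})_{j\le n}$ is feasible and $rR\le R_L$. This is false for $r$ near 1.

Strict separation gives $\omega$ with $\sup_{\mathcal U}\langle\omega,\cdot\rangle<\min_{\mathcal A}\langle\omega,\cdot\rangle$. As $\mathcal U$ contains the closed negative orthant, $\omega\ge0$ and the minimum is positive. Normalise the minimum to be 1. Then $K_n(\omega)\le1$, and Lemma 7 provides $S$ with property 1. Property 2 follows by rescaling $h$.

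A pair $(\omega,S)$ that works for $n$ also works for every $m\le n$; for property 2, apply it to $h_{\le m}$. Property 1 forces $\omega_j\le2\ell_j^2/\varepsilon_j^2$. Hence, along a subsequence of $n$, every $\omega_j$ converges and every $\mathbf 1_{j\in S}$ is eventually constant. The limit works for all $n$. ∎

**Proposition 9.** Let $L\ge1$ and $R_L<R<\infty$. There are statistics $T_n$, depending only on $(X_j,Y_j)_{j\le n}$, such that the following hold whenever $\lambda_j\in[\ell_j,\ell_j+w_j]$ for $j\le n$.

(a) If $h=0$, then $\mathbb P(\max_{m\le n}T_m\ge17)\le e^{-L}$.

(b) If $h\in\Theta$ and $\|h_{\le n}\|\ge8R$, then $\mathbb P(T_n<17)\le e^{-L}$.

If $\theta^\circ=0$, then (a) holds for every $\lambda$.

*Proof.* Take $\omega$ and $S$ from Lemma 8, and put $\bar\lambda_j=\ell_j+w_j/2$. Define
$$Z_j=\begin{cases}Y_j-\theta_j^\circ X_j,&j\in S,\\ Y_j-\theta_j^\circ\bar\lambda_j,&j\notin S,\end{cases}\qquad T_n=\sum_{j\le n}q_j(Z_j^2-\nu_j^2).$$
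The $Z_j$ are independent with laws $N(\mu_j,\nu_j^2)$, where
$$\mu_j=\lambda_jh_j+d_j,\qquad d_j=\mathbf 1_{j\notin S}\,\theta_j^\circ(\lambda_j-\bar\lambda_j).$$
Put $A_n=\mathbb ET_n=\sum_{j\le n}q_j\mu_j^2$ and $b=(q_j\nu_j^2)_{j\le n}$. Property 1 gives
$$\|b\|_2^2\le4/L,\qquad\|b\|_\infty\le2/L,\qquad\sum_{j\le n}q_jd_j^2\le1/2. \tag{6}$$

We use the standard moment generating function bound for Gaussian quadratic forms (cf. [LM]). If $2|x|b_j<1$, then
$$\log\mathbb Ee^{xq_j(Z_j^2-\nu_j^2-\mu_j^2)}=-xb_j-\tfrac12\log(1-2xb_j)+\frac{2x^2b_jq_j\mu_j^2}{1-2xb_j}\le\frac{x^2(b_j^2+2b_jq_j\mu_j^2)}{1-2|x|b_j}.$$
For $x=\pm L/16$, (6) gives $2|x|b_j\le1/4$ and
$$\log\mathbb Ee^{x(T_n-A_n)}\le\frac43x^2\,\frac{4+4A_n}{L}=|x|\,\frac{1+A_n}3 .$$
By Doob's maximal inequality, for either choice of sign,
$$\mathbb P\Big(\max_{m\le n}\pm(T_m-A_m)\ge16+\frac{1+A_n}3\Big)\le e^{-L}. \tag{7}$$

If $h=0$, then $A_m\le1/2$ for all $m\le n$, and (a) follows from (7).

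In case (b), the triangle inequality, $|\lambda_j|\ge\ell_j$, property 2 and (6) give $\sqrt{A_n}\ge8-\sqrt{1/2}$. Thus $A_n\ge50$, which is equivalent to $A_n-17\ge16+(1+A_n)/3$. Now (7) gives (b).

If $\theta^\circ=0$, the null law of the $Z_j$ does not involve $\lambda$. ∎

To finish the proof of Theorem 1, reject when $T_n\ge17$ for some $n$. This test has level at most $e^{-L}$. Its type II error is at most $e^{-L}$ whenever $\|h\|>8R$. Let $R\downarrow R_L$. ∎

*Remark.* The upper bound uses only $|\lambda_j|\ge\ell_j$ and $|\lambda_j-\bar\lambda_j|\le w_j/2$. Suppose the constraint in (1) is imposed on $|\lambda_j|$, as the displayed definition in [SJ] allows. Then take $\bar\lambda_j=0$ and $w_j=2\kappa v_j$. For fixed $\kappa>1$, the order of $\rho^*$ is unchanged.

## 5. Proofs of the corollaries

**Proof of Corollary 2.** Put $V_k=\min_SW_k(\mathbf 1,S)$ and $r^2=\inf_k\max(V_k,a_k^2)>0$. We claim that, for every $L\ge1$,
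$$r^2/2\le R_L^2\le\inf_k(V_k+a_k^2)\le2r^2. \tag{8}$$
By Lemma 7, a feasible $h$ satisfies $\|h_{\le k}\|^2\le K_k(\mathbf 1)\le V_k$. This proves the upper bound.

For the lower bound, let $k$ be the first index with $a_k<r$. Then $V_k\ge r^2$, so $K_k(\mathbf 1)\ge r^2/2$. Hence there are $y\in D_L$ and $h$ supported on $[k]$ with $h_j^2\le F_j(y_j)$ and $\|h\|^2=r^2/2$. Since $a_m\ge r$ for $m<k$, this $h$ lies in $\Theta_a$. This proves (8).

By Theorem 1 and (3), it remains to evaluate $r$ for $L=1$. In that case $V_k\asymp\max(E_k,G_k)$ with absolute constants. Moreover,
$$\inf_k\max(a_k^2,E_k,G_k)=\max(r_\varepsilon^2,r_\sigma^2).$$
The inequality "$\ge$" is clear. For "$\le$", take the smaller of two nearly optimal indices and use that $E_k$ and $G_k$ are nondecreasing. ∎

**Proof of Corollary 3.** Here $w_j/\ell_j=\kappa^2-1$ is a positive constant. Taking $S=[m]$, and either $k=m$ or $k\to\infty$, gives
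$$r_\sigma^2\lesssim\sigma^2\Big(\sum_{j\le m}\theta_j^{\circ4}/v_j^4\Big)^{1/2}+\min\Big(a_m^2,\ \sum_{j>m}\theta_j^{\circ2}\Big).$$
Conversely, let $I\subset[m]$ be nonempty. If $k<m$, then $a_k\ge a_m$. If $k\ge m$, at least half of $I$ lies in $S$ or at least half lies in $[k]\setminus S$. Therefore
$$r_\sigma^2\gtrsim\min\Big\{a_m^2,\ \ \sigma^2|I|^{1/2}\min_{j\in I}\frac{\theta_j^{\circ2}}{v_j^2},\ \ |I|\min_{j\in I}\theta_j^{\circ2}\Big\}.$$
Write $u=\log(1/\sigma)$ and apply these two bounds as follows.

- *Row 1.* Take $m\asymp\sigma^{-4/(4\bar s+4(p-t)+1)}$ and $I=(m/2,m]$. Both bounds have order $m^{-2\bar s}\asymp\sigma^2m^{2(p-t)+1/2}$.
- *Row 2.* For the upper bound take $m=\lfloor(u/2)^{1/(2p)}\rfloor$; its first term is then $O(\sigma)$. For the lower bound take $m=2\lceil(2u)^{1/(2p)}\rceil$ and $I=(m/2,m]$, on which $v_j\le\sigma^2$. Both bounds have order $u^{-\bar s/p}$.
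- *Row 3.* Take $m=\lceil u/p\rceil$ and $I=\{m\}$. Both bounds have order $\sigma^{2t/p}$. ∎

## 6. Adaptation

### 6.1 Upper bounds

Write $R_L^{p,\kappa}$ for $R_L$ over $\Theta_a$ and $\Lambda_{p,\kappa}$. It is positive and finite by (8). The key observation is that a single coordinate of $X$ locates $p$ to within $O(1/\log(1/\sigma))$.

**Lemma 10.** Let $n\ge3$ and $\Gamma_n=\log\big(e+\log n/\log(1/\sigma)\big)$. Assume either that $\theta^\circ=0$, or that $n\le\sigma^{-B}$ for a fixed $B$. For small $\sigma$, a single test attains $\big(C(R_{\Gamma_n}^{p,\kappa}+a_n)\big)$, with $C$ independent of $n$.

*Proof.* Let $m=\lceil\sigma^{-1/(2p^*)}\rceil$ and $\hat p=-\log|X_m|/\log m$. If $\lambda\in\Lambda_{p,\kappa}$, then $\lambda_m\ge c\sqrt\sigma$. By Chebyshev's inequality, the event $\Omega=\{|X_m-\lambda_m|\le\lambda_m/2\}$ has probability $1-O(\sigma)$, uniformly in $p$ and $\lambda$. On $\Omega$,
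$$|\hat p-p|\le\frac{\log(2\kappa)}{\log m}\le\frac{C_0}{\log(1/\sigma)}.$$

Let $\mathcal G=[p_*,p^*]\cap(p_*+\mathbb Z/\log n)$ and $\Delta=C_0/\log(1/\sigma)+1/\log n$. The deterministic set $\mathcal G_p=\{q\in\mathcal G:|q-p|\le2\Delta\}$ has at most $C_1e^{\Gamma_n}$ points, for a constant $C_1\ge1$. Put
$$L=\Gamma_n+\log\big(2C_1/\min(\alpha,\beta)\big)\le C\Gamma_n .$$
Let $\kappa'=e\kappa$ if $\theta^\circ=0$, and $\kappa'=e^{2C_0B+2}\kappa$ otherwise. For $q\in\mathcal G$, let $T_n^q$ be the statistic of Proposition 9 for $\Lambda_{q,\kappa'}$, with $R=2R_L^{q,\kappa'}$. Reject if $T_n^q\ge17$ for some $q\in\mathcal G$ with $|q-\hat p|\le\Delta$.

*Type I error.* On $\Omega$, only points $q\in\mathcal G_p$ are used. Proposition 9(a) applies to each of them. This is automatic if $\theta^\circ=0$. Otherwise it holds because $j^{|q-p|}\le e^{2C_0B+2}$ for $j\le n$. A union bound shows that the error is at most $O(\sigma)+|\mathcal G_p|e^{-L}\le\alpha$.

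*Type II error.* Fix $q\in\mathcal G$ with $|q-p|\le1/\log n$. On $\Omega$ this point is used, and $j^{|q-p|}\le e$ for $j\le n$. By Proposition 9(b), the error is at most $O(\sigma)+e^{-L}\le\beta$ as soon as $\|h\|\ge16R_L^{q,\kappa'}+a_n$.

For $j\le n$, the numbers $\ell_j,w_j$ of $\Lambda_{q,\kappa'}$ and of $\Lambda_{p,\kappa}$ are comparable, because $\kappa>1$. So are the functions $F_j$. Truncating a feasible vector at $n$, rescaling it and using (3), we obtain
$$R_L^{q,\kappa'}\le CR_L^{p,\kappa}+a_n\le C'R_{\Gamma_n}^{p,\kappa}+a_n .$$
This proves the lemma. ∎

**Proof of Theorem 4.** Take $n=\lceil\sigma^{-1/s}\rceil$ in Lemma 10. Then $\Gamma_n=O(1)$ and $a_n=O(\sigma)$. Choose $j_0$ with $\theta^\circ_{j_0}\ne0$. For small $\sigma$, the vector with the single nonzero entry $h_{j_0}=|\theta^\circ_{j_0}|\sigma$ is feasible for $L=1$. Thus $R_1^{p,\kappa}\ge c\sigma$, uniformly in $p$. By (3) and Theorem 1, the attained radius is at most $C\rho_p^*$. ∎

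**Upper bound in Theorem 5.** Put $k(p)=(\varepsilon^4\Gamma)^{-1/(4s+4p+1)}$, so that $\psi_p=k(p)^{-s}$. For small $\varepsilon$ and $\sigma$ we have $\varepsilon^4\le\varepsilon^4\Gamma\le\varepsilon^2$. Take $n=\lceil\varepsilon^{-4}\rceil$ and $k=\lceil k(p)\rceil$. Then $\Gamma_n\le C\Gamma$, $a_n\le\psi_p$ and $\Gamma\le k$. By (8),
$$(R_\Gamma^{p,\kappa})^2\le\kappa^2\varepsilon^2k^{2p}\big(\sqrt{\Gamma k}+\Gamma\big)+k^{-2s}\le C\psi_p^2 .$$
Apply Lemma 10 and (3). ∎

**Upper bound in Theorem 6.** Put $\delta=\max(\varepsilon,\sigma)$ and $n=\lceil\delta^{-1/s_*}\rceil\le\sigma^{-2/s_*}$. Write $\Theta_s$ for the class with $a_k=k^{-s}$. Run the test of Lemma 10 for each $s_0\in[s_*,s^*]\cap(s_*+\mathbb Z/\log n)$, and reject if any of these tests rejects. There are $O(e^H)$ such points, so taking $L=H+O(1)$ in each test gives overall level $\alpha$.

Given $s$, choose a grid point with $s_0\le s\le s_0+1/\log n$. Then $\Theta_s\subset\Theta_{s_0}$. Also, $h\in\Theta_{s_0}$ implies $h_{\le n}/e\in\Theta_s$ and $\|h-h_{\le n}\|\le\delta$. The type II argument of Lemma 10 therefore gives the radius $C(R_H(s,p)+\delta)$.

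Finally, $R_1(s,p)\ge c\sigma$ as in the proof of Theorem 4, and $R_1(s,p)\ge\varepsilon$ because $(\varepsilon,0,0,\dots)$ is feasible. So the term $\delta$ can be absorbed. ∎

### 6.2 Lower bounds

We mix over disjoint frequency blocks, following Spokoiny [Sp].

**Lemma 11.** Let $P$ be the law of a sequence of independent standard normal variables. Let $I_1,\dots,I_N$ be disjoint finite sets of coordinates. Let $Q_i$ be obtained by shifting each coordinate $j\in I_i$ by $\pm z_j$, with independent uniform signs. Suppose that $M>0$, $N\ge c_1e^M$, and $\sum_{j\in I_i}z_j^4\le uM$ for all $i$, where $0\le u\le1$. Then
$$\mathrm{TV}\Big(P,\ \frac1N\sum_iQ_i\Big)\le\sqrt{u/c_1}.$$

*Proof.* Under $P$ the likelihood ratios $dQ_i/dP$ are independent and have mean 1. Their second moments are $\prod_{j\in I_i}\cosh(z_j^2)\le e^{uM}$. The variance of their average is thus at most $(e^{uM}-1)/N\le ue^M/N\le u/c_1$. Apply the Cauchy–Schwarz inequality. ∎

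A test with both errors at most $1/4$ forces total variation at least $1/2$ between any null law and any mixture of alternatives. We contradict this in both remaining proofs.

**Lower bound in Theorem 5.** Fix $p'$ with $\max(p_*,1/2)<p'<p^*$, and let $m=\lceil\sigma^{-4/(2p'-1)}\rceil$. For small $\sigma$, the interval
$$\big[p^*-\log\kappa/\log m,\ p^*\big]$$
lies in $[p',p^*]$ and has length of order $1/\log(1/\sigma)$. On it, $-\frac{d}{dp}\log k(p)\gtrsim\log(1/\varepsilon)$. It therefore contains $N\ge c_1e^\Gamma$ points $p_i$ for which the blocks $I_i=(k_i,2k_i]$, with $k_i=\lceil k(p_i)\rceil$, are disjoint. The case $N=1$ is allowed.

Under the null take $\lambda_j^0=j^{-p^*}$. For the $i$th alternative take
$$\lambda_j^i=\begin{cases}j^{-p^*},&j\le m,\\ j^{-p_i},&j>m,\end{cases}\qquad h_j=\pm c\,k_i^{-s-1/2}\,\mathbf 1_{j\in I_i},$$
with independent uniform signs and $c\le2^{-s}$. Since $m^{p^*-p_i}\le\kappa$, we have $\lambda^i\in\Lambda_{p_i,\kappa}$. Also $h\in\Theta_a$ and $\|h\|\ge c2^{-s}\psi_{p_i}$.

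Since $\|\lambda^i-\lambda^0\|^2\le\sum_{j>m}j^{-2p'}=O(\sigma^4)$, the law of $X$ under each alternative is within total variation $O(\sigma)$ of its null law. The standardised shifts $z_j=\lambda_j^i|h_j|/\varepsilon$ of $Y$ satisfy
$$\sum_{j\in I_i}z_j^4\le c^4\varepsilon^{-4}k_i^{-(4s+4p_i+1)}\le c^4\Gamma.$$
Given $i$, the sequences $X$ and $Y$ are independent. Replace the law of $X$ by its null law and apply Lemma 11. The total variation between the null and the full mixture is then at most $O(\sigma)+c^2/\sqrt{c_1}$. This is less than $1/2$ for small $c$ and $\sigma$. ∎

**Lower bound in Theorem 6.** Fix $p>t-1/4$; for the lower bound we use $p=p^*$. Keep $\delta=\max(\varepsilon,\sigma)$ and put
$$\tilde k(s)=\min\big\{(\varepsilon^4H)^{-1/(4s+4p+1)},\ (\sigma^4H)^{-1/(4s+4(p-t)+1)}\big\},\qquad k=\lceil\tilde k(s)\rceil .$$
Use (8) with $S=[k]$. Since $k$ is at least a fixed positive power of $1/\delta$, the sup-norm terms in $N_H$ are negligible. This gives
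$$R_H(s,p)^2\lesssim\sqrt H\big(\varepsilon^2k^{2p+1/2}+\sigma^2k^{2(p-t)+1/2}\big)+k^{-2s}\lesssim k^{-2s}. \tag{9}$$

The function $\log\tilde k(s)$ decreases at rate at least a constant times $\log(1/\delta)=e^H$. Hence the interval $[\max(s_*,t-\frac12),\,s^*]$ contains $N\ge c_1e^H$ values of $s$ whose blocks $(k,2k]$ are disjoint.

Under the null take $\lambda_j=j^{-p}$. For each of the $N$ values of $s$, put $b=ck^{-s-1/2}$. Modify the parameters only on $(k,2k]$, using independent uniform signs $\tau_j$, as follows.

- If the first term attains the minimum in $\tilde k(s)$, keep $\lambda_j=j^{-p}$ and set $h_j=\tau_jb$. Only $Y_j$ is shifted, with $z_j=bj^{-p}/\varepsilon$.
- Otherwise set $\lambda_j=j^{-p}(1-\tau_jbj^t)$ and $\theta_j=\theta_j^\circ/(1-\tau_jbj^t)$. Only $X_j$ is shifted, with $z_j=bj^{t-p}/\sigma$.

Since $s\ge t-1/2$, we have $bj^t\le2^tc$ on the block. For small $c$, both cases therefore give $\lambda\in\Lambda_{p,\kappa}$, $b/2\le|h_j|\le2b$ on the block, and $h\in\Theta_s$. By (9), $\|h\|\ge ck^{-s}/2\gtrsim cR_H(s,p)$.

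In both cases the definition of $k$ gives $\sum_{k<j\le2k}z_j^4\le Cc^4H$. Apply Lemma 11 to the standardised coordinates of $(Y,X)$. For small $c$, the total variation is less than $1/2$. ∎
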